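\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\var}{var}
\def\L{\mathcal{L}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[Dimension groups for transitive interval maps]{Dimension groups for transitive interval maps:\\ A proof by counting laps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shultz proved that the dimension group of a transitive piecewise monotonic map splits into finitely many simple dimension groups with one state apiece, unless the map is essentially injective. We derive this theorem from one elementary count of laps, without spectral theory, projective metrics or Markov diagrams. The same count yields the decomposition of the map into exact pieces and its entropy, and with them Shultz's classification results.
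\end{abstract}

\maketitle

\section{Introduction}

Krieger \cite{Kr} attached a dimension group to a shift of finite type, and for irreducible shifts the order on this group is described by Perron-Frobenius theory. Building on work of Boyle, Fiebig, and Fiebig \cite{BFF}, Shultz \cite{S1} defined a dimension group $DG(\tau)$ for each piecewise monotonic map $\tau$ of the interval. One lifts $\tau$ to a local homeomorphism $\sigma:X\to X$, with transfer map $\L$, and declares the class of $f\in C(X,\Z)$ to be positive when some $\L^nf$ is nonnegative.

The main structure theorem for these groups is \cite[Thm.~5.3]{S2}. Suppose that $\tau$ is transitive and not essentially injective. Then $DG(\tau)$ is a finite direct sum of simple dimension groups, which $\L$ permutes cyclically. Each summand has just one state, which determines its order. Exactly one state on $DG(\tau)$ is scaled by $\L$, and the factor is the exponential of the entropy.

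The proof in \cite{S2} starts from Rychlik's spectral decomposition of the Perron-Frobenius operator on functions of bounded variation \cite{Ry}. It converts the resulting almost everywhere statements into topological ones, with the help of a lower bound for invariant densities from \cite{BG}. The entropy is identified through Ruelle's spectral results \cite{Ru}. Strong transitivity of $\sigma$ is taken from \cite{S1}, where it rests on results of Hofbauer \cite{Ho} or Buzzi \cite{Bu}.

We prove the whole theorem (Theorem \ref{main}) with none of these tools. Let $\mu$ be a measure that $\sigma$ scales by a factor $s>1$. The only estimate needed is that $\sigma^m$ cuts an interval $V$ into at most $2+\mu(V)/\delta$ laps, where $\delta$ is the least measure of a lap of $\sigma^m$. Iterating it shows that a definite share of the laps of a high iterate have long images (Lemma \ref{count}). This gives the entropy and the exact pieces (Theorem \ref{decomp}). It also gives a Harnack inequality: on each piece, if $f$ is eventually nonnegative, then so is $f-\kappa\mu(f)$, for a fixed $\kappa>0$. Subtracting the largest possible constant from $f$ then shows that $\mu(f)>0$ forces $f$ to be eventually nonnegative (Proposition \ref{positive}). The rest is algebra.

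These steps have well known ancestors. The lap count is a counting form of the Lasota-Yorke inequality \cite{LY1}, and of the growth lemmas of hyperbolic dynamics; see \cite{Es,CZZ} for expanding maps, and \cite{De} for a version that counts pieces. Deducing convergence from a common lower bound goes back to Doeblin, and was done for transfer operators by Lasota and Yorke \cite{LY2}. The subtraction is the classical passage from Harnack's inequality to Liouville's theorem. The period of $\sigma$ is found as one finds the period of a Markov chain.

The closest earlier arguments that avoid spectral theory are Liverani's cone method \cite{Li} and the coupling method \cite{Es,CZZ}. They assume a covering or mixing property. They must also keep their densities in a class of controlled regularity, either to bound a diameter in the Hilbert metric or to repeat a subtraction. Here the covering property is a consequence of the count, and no such class is needed. The reason is that the order on $DG(\tau)$ lets the waiting time depend on $f$, so the Harnack inequality holds for \emph{every} eventually nonnegative step function. Those methods also give an exponential rate of convergence, which ours does not and which the theorem does not involve.

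The paper is arranged as follows. Section 2 sets up the definitions and proves strong transitivity directly. Section 3 constructs $\mu$ and counts laps, Section 4 finds the exact pieces, and Section 5 proves the theorem. In Section 6 we recover the classification results of \cite{S2}. Uniform convergence of the powers of $s^{-1}\L$, which is the starting point in \cite{S2}, is obtained in the appendix as a consequence. Apart from the background needed to state the theorem, we quote only the Schauder-Tychonoff theorem and, in the appendix, Helly's selection theorem.

\section{Background}

Let $I=[0,1]$. We call $\tau:I\to I$ \emph{piecewise monotonic} if it is continuous and strictly monotonic on each interval $(a_{i-1},a_i)$ of a partition $0=a_0<\dots<a_q=1$. We always use the coarsest such partition, and write $\tau_i$ for the continuous extension of the $i$th branch to $[a_{i-1},a_i]$. A map is \emph{transitive} if, given nonempty open sets $U$ and $V$, some iterate of $U$ meets $V$; for $\tau$, the values at the points $a_i$ are disregarded. A map is \emph{topologically exact} if each nonempty open set has an iterate equal to the whole space.

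We recall the construction in \cite[Prop.~2.2, Thm.~2.3, Cor.~2.4]{S1}. Let $D$ be the countable set generated from $a_0,\dots,a_q$ by the maps $\tau_i$ and $\tau_i^{-1}$. Replace each $x\in D\cap(0,1)$ by two adjacent points $x^-<x^+$. The resulting ordered space $X$ can be realized as a compact subset of $\R$, and has no isolated points. Let $\pi:X\to I$ be the map that identifies each pair again.

\begin{notation}
An \emph{interval} in $X$ will always mean a nonempty, clopen, order-convex set. Every clopen set is a finite disjoint union of intervals. A \emph{step function} is a locally constant function $X\to\R$, and $\chi_E$ is the characteristic function of $E$.
\end{notation}

The points $a_i$ cut $X$ into intervals $J_1<\dots<J_q$. The branch $\tau_i$ lifts to a monotone homeomorphism of $J_i$ onto an interval, and these lifts together form the open map $\sigma:X\to X$. The map $\pi$ conjugates $\sigma$ on the dense set $\pi^{-1}(I\setminus D)$ to $\tau$ on $I\setminus D$. Hence $\sigma$ is transitive when $\tau$ is. In that case $\sigma X$ is dense and compact, so $\sigma$ is onto.

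One calls $\tau$ \emph{essentially injective} if no two disjoint nondegenerate subintervals of $I$ have the same image. This says that the images of the branches have disjoint interiors, or equivalently that $\sigma$ is injective.

\begin{definition}
An \emph{$n$-lap} is a nonempty set $J_{i_0}\cap\sigma^{-1}J_{i_1}\cap\dots\cap\sigma^{-(n-1)}J_{i_{n-1}}$. The \emph{$n$-laps of an interval $U$} are its nonempty intersections with these sets, and $\ell_n(U)$ is their number.
\end{definition}

By induction, each $n$-lap of $U$ is an interval that $\sigma^n$ maps monotonically and bijectively onto an interval. The topological entropy of $\tau$ is
\begin{equation}\label{entropy}
h_\tau=\lim_n\tfrac1n\ln\ell_n(X).
\end{equation}
Indeed, $\ell_n(X)$ counts the words of length $n$ in the symbolic dynamics of $\tau$. Thus \eqref{entropy} is the definition used in \cite{S2} when $\tau$ is discontinuous, and is the formula of Misiurewicz and Szlenk \cite{MS} when $\tau$ is continuous.

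\begin{definition}
The \emph{transfer map} is $(\L f)(x)=\sum_{\sigma y=x}f(y)$. Write $f\succeq g$ if $\L^nf\ge\L^ng$ for some $n$, and hence for all large $n$. The group $DG(\tau)=G_\sigma$ is $C(X,\Z)$ modulo the functions killed by a power of $\L$, with $[f]\ge[g]$ when $f\succeq g$. Its distinguished order unit is $[1]$. Put $\L_*[f]=[\L f]$. The group, its order, and $\L_*$ form the \emph{dimension triple} of $\tau$.
\end{definition}

Since each $\sigma J_i$ is clopen, $\L$ preserves continuous functions and step functions. The same definition applies to the restriction of a power of $\sigma$ to an invariant clopen set, and always produces a dimension group \cite[Cor.~3.12]{S1}. Such a group is \emph{simple} if all its nonzero positive elements are order units. A \emph{state} is a positive homomorphism $\omega$ into $\R$ with value $1$ at the distinguished order unit. It is \emph{scaled by $\L_*$} if $\omega\circ\L_*=t\omega$ for some factor $t$. The \emph{strict order} given by $\omega$ is the one in which $x>0$ exactly when $\omega(x)>0$.

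The following fact is known, cf.\ \cite[Prop.~2.9]{S1} and \cite{Ka}. We include a direct proof, so that nothing depends on the results behind it.

\begin{lemma}\label{strong}
If $\sigma$ is transitive, and $V$ is a nonempty open set with $\sigma V\subset V$, then $V=X$.
\end{lemma}

\begin{proof}
Call the maximal order-convex subsets of $V$ its components; they are open. Draw an arrow $W\to W'$ between components if $\sigma W$ meets $W'$. Each nonempty set $\sigma(W\cap J_i)$ lies in one component. So at most $q$ arrows leave $W$, and exactly one does if $W$ lies in a single $J_i$, as all but finitely many components do. By transitivity there is a path from any component to any other.

Fix a component $W_0$. Only finitely many components receive an arrow from $W_0$ or from a component with several outgoing arrows. Choose a path from each of them to $W_0$. No arrow leaves the finite set of components on these paths, so there are no other components. Since $V$ is dense, $K=X\setminus V$ is then a finite union of convex sets with empty interior, and so is finite.

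Suppose $p\in K$. As $\sigma$ is onto and $\sigma^{-1}K\subset K$, the map $\sigma$ permutes $K$. Choose $r\ge1$ such that $\sigma^r$ fixes $p$ and, doubling $r$ if necessary, increases near $p$. Then $p$ is its own only preimage under $\sigma^r$. Take $y$ close to $p$, on a side from which $p$ is a limit, and let $W$ be the closed segment of $X$ between $p$ and $y$. By compactness, $W$ and $\sigma^{-r}W$ lie in the $r$-lap containing $p$. Thus $\sigma^rW\subset W$ if $\sigma^ry\in W$, and $\sigma^{-r}W\subset W$ otherwise. Accordingly, all images or all preimages of $W$ lie in $\bigcup_{|j|<r}\sigma^jW$. For $y$ close to $p$ this set lies in a small neighborhood of $K$, and so is not dense. Since $W$ has interior, this contradicts transitivity.
\end{proof}

\section{Scaling measures, and the number of laps}

\begin{definition}
A Borel probability measure $\mu$ on $X$ is \emph{scaled by $\sigma$}, with factor $s$, if $\mu(\sigma E)=s\mu(E)$ whenever $E$ is Borel and $\sigma$ is injective on $E$.
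\end{definition}

We write $\mu(f)$ for $\int f\,d\mu$. The measure $E\mapsto\mu(\sigma E)$ on $J_i$ integrates $f$ to $\mu(\L(f\chi_{J_i}))$. Hence $\mu$ is scaled with factor $s$ iff
\begin{equation}\label{eigen}
\mu(\L f)=s\mu(f)
\end{equation}
for all $f\in C(X)$, and then \eqref{eigen} holds for all bounded Borel $f$. If $\sigma$ is onto, then $s=\mu(\L1)\ge1$. In that case \eqref{eigen} shows that $[f]\mapsto\mu(f)$ is a well defined state on $DG(\tau)$, scaled by $\L_*$ with factor $s$. We denote this state by $\mu$ as well.

The next argument is standard, and is also used in \cite[Prop.~4.3]{S2}.

\begin{proposition}\label{measure}
If $\tau$ is transitive, then $\sigma$ scales some measure $\mu$. Any such measure has full support, and its factor exceeds $1$ unless $\tau$ is essentially injective.
\end{proposition}

\begin{proof}
Since $\L1\ge1$, the map $\nu\mapsto(\nu\circ\L)/\nu(\L1)$ is a weak* continuous self-map of the compact convex set of probability measures. It has a fixed point by the Schauder-Tychonoff theorem, and a fixed point satisfies \eqref{eigen}. The largest open null set $V$ of a scaled measure satisfies $\sigma V\subset V$, because $\sigma V$ is open and null. By Lemma \ref{strong}, $V$ is empty. If $\sigma$ is not injective, then $\L1\ge2$ on a nonempty open set, so $s=\mu(\L1)>1$.
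\end{proof}

\noindent{\bf Standing Assumption.} Through the end of Section 5, $\tau$ is transitive and not essentially injective, and $\mu$ is a fixed measure scaled by $\sigma$, with factor $s>1$.
\medskip

An $n$-lap has measure at most $s^{-n}$, so $\mu$ has no atoms. A convex set containing no $n$-lap meets at most two of them. Therefore
\begin{equation}\label{long}
\text{a convex set of measure greater than $2s^{-n}$ contains an $n$-lap.}
\end{equation}
In particular, every nonempty open set contains a lap. Two points of $X$ are thus adjacent or have a lap between them, and so $X$ is totally disconnected.

Choose $m$ with $s^m\ge4$, and let $\delta>0$ be the least measure of an $m$-lap. Choose $r$ with $2s^{-r}<\delta/2$, and call the $r$-laps \emph{cells}. There are finitely many cells, and by \eqref{long} every interval of measure at least $\delta/2$ contains one.

\begin{lemma}\label{count}
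Let $U$ be an interval. For all large $n$,
\begin{enumerate}
\item $\ell_n(U)\le s^n\mu(U)/\delta$;
\item at least $\frac12s^n\mu(U)$ of the $n$-laps $Z$ of $U$ are such that $\sigma^nZ$ contains a cell.
\end{enumerate}
\end{lemma}

\begin{proof}
An interval $V$ contains all but at most two of the $m$-laps that it meets, so
\[
\ell_m(V)\le2+\mu(V)/\delta .
\]
Sum this over the images $V=\sigma^nZ$ of the $n$-laps of $U$, whose measures add up to $s^n\mu(U)$. The result is
\[
\ell_{n+m}(U)\le2\ell_n(U)+s^n\mu(U)/\delta .
\]
So $b_n=\ell_n(U)/(s^n\mu(U))$ satisfies $b_{n+m}\le b_n/2+1/(4\delta)$. Hence $\limsup b_n\le1/(2\delta)$, which gives (i).

By (i), the images of measure less than $\delta/2$ account for at most half of the total $s^n\mu(U)$. Each of the other images contains a cell and has measure at most $1$. This gives (ii).
\end{proof}

\begin{corollary}\label{upper}
For all large $n$ we have $\L^n1\le s^n/\delta$. Moreover, $s=\exp h_\tau$.
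\end{corollary}

\begin{proof}
We have $\L^n1\le\ell_n(X)$, and so $s^n=\mu(\L^n1)\le\ell_n(X)\le s^n/\delta$ for large $n$. Now use \eqref{entropy}.
\end{proof}

\section{Decomposition into exact pieces}

The following is the topological part of \cite[Thm.~4.5]{S2}. The analytic part is not needed for the main theorem, and is proved in the appendix.

\begin{theorem}\label{decomp}
There is a partition of $X$ into nonempty clopen sets $X_i$, indexed by $i\in\Z/N\Z$, such that $\sigma X_i=X_{i+1}$ and, for every nonempty open $U\subset X_i$,
\begin{equation}\label{cover}
\sigma^nU=X_{i+n}\quad\text{for all large $n$.}
\end{equation}
In particular, $\sigma^N$ is topologically exact on each $X_i$. This is the only cyclically permuted clopen partition whose return maps are topologically exact.
\end{theorem}

\begin{proof}
Say that $U$ \emph{covers} $A$ if $\sigma^nU\supset A$ for some $n\ge0$. We claim that some cell is covered by every nonempty open set. If not, choose for each cell $A$ a nonempty open set $U_A$ that does not cover it. Using transitivity once for each cell, shrink $X$ to an interval $U$ such that every $U_A$ contains an iterate of $U$. Then no high iterate of $U$ contains a cell, contrary to Lemma \ref{count}(ii).

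Fix a cell $A$ as in the claim, and let $S=\{n\ge0\mid\sigma^nA\supset A\}$. This set is closed under addition, and it has a positive element because $\sigma A$ covers $A$. So it contains all large multiples of its greatest common divisor $N$. Define
\[
X_i=\bigcup_{n\equiv i\bmod N}\sigma^nA .
\]
These sets are open, and their union is $X$ by Lemma \ref{strong}. If $\sigma^jA\cap\sigma^kA$ is nonempty, it covers $A$. Then $j+n$ and $k+n$ lie in $S$ for some $n$, so $j\equiv k\bmod N$. Thus the $X_i$ are disjoint, and hence clopen. Clearly $\sigma X_i\subset X_{i+1}$, and equality holds since $\sigma$ is onto.

By compactness, $X_0$ is the union of finitely many sets $\sigma^jA$ with $N\mid j$. If $n$ is a large multiple of $N$, then $n-j\in S$ for all these $j$, so $\sigma^nA=X_0$. Since every nonempty open set covers $A$, \eqref{cover} follows.

Finally, let $Y$ belong to another such partition, of period $p$, and suppose that $Y$ meets $X_i$. For a large multiple $n$ of $pN$, the set $\sigma^n(Y\cap X_i)$ equals both $Y$ and $X_i$.
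\end{proof}

\section{The order and the states}

Write $\chi_i$ for $\chi_{X_i}$. Since $\sigma^{-1}X_{i+1}=X_i$, every function $f$ satisfies
\begin{equation}\label{split}
\L^n(f\chi_i)=(\L^nf)\chi_{i+n}.
\end{equation}
We begin with the Harnack inequality.

\begin{lemma}\label{harnack}
There is $\kappa>0$ such that, for every $i$ and every step function $f$ supported in $X_i$,
\[
f\succeq0\quad\Longrightarrow\quad f\succeq\kappa\,\mu(f)\chi_i .
\]
\end{lemma}

\begin{proof}
By \eqref{cover}, there is $M$ such that $\sigma^MA=X_{j+M}$ whenever a cell $A$ lies in a piece $X_j$. For such a cell, $\L^M\chi_A\ge\chi_{j+M}$. If $U\subset X_j$ is an interval, then $\L^n\chi_U$ is the sum of the functions $\chi_{\sigma^nZ}$ over the $n$-laps $Z$ of $U$. So Lemma \ref{count}(ii) gives
\[
\L^{n+M}\chi_U\ge\tfrac12s^n\mu(U)\,\chi_{j+n+M}\quad\text{for all large $n$.}
\]
Now suppose $\L^kf\ge0$. Then $\L^kf$ is a nonnegative combination of finitely many such $\chi_U$, with $j=i+k$, and its integral is $s^k\mu(f)\ge0$. Hence for all large $p$,
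\[
\L^pf\ \ge\ \tfrac12s^{p-M}\mu(f)\,\chi_{i+p}\ \ge\ \tfrac12\delta s^{-M}\mu(f)\,\L^p\chi_i ,
\]
where the last step uses Corollary \ref{upper} and \eqref{split}. Take $\kappa=\frac12\delta s^{-M}$.
\end{proof}

\begin{proposition}\label{positive}
If $f$ is a step function supported in $X_i$ and $\mu(f)>0$, then $f\succeq0$.
\end{proposition}

\begin{proof}
Let $t$ be the supremum of the real numbers $a$ with $f\succeq a\chi_i$. It is finite, since $a=\min f$ qualifies and no $a>\max f$ does. For each such $a$, Lemma \ref{harnack} applied to $f-a\chi_i$ gives
\[
t\ge a+\kappa\,\mu(f-a\chi_i).
\]
Letting $a\to t$, we get $\mu(f)\le t\mu(X_i)$. So $t>0$, and $f\succeq0$.
\end{proof}

We can now prove \cite[Thm.~5.3]{S2}.

\begin{theorem}\label{main}
Let $\tau$ be piecewise monotonic, transitive, and not essentially injective. With $X_i$ as in Theorem \ref{decomp}, let $G_i=\{[f]\in DG(\tau)\mid\supp f\subset X_i\}$, with distinguished order unit $u_i=[\chi_i]$.
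\begin{enumerate}
\item The map $[f]\mapsto\bigoplus_i[f\chi_i]$ is a unital isomorphism of ordered groups from $DG(\tau)$ onto $\bigoplus_iG_i$. Each $G_i$ is isomorphic to the dimension group of $\sigma^N|X_i$, and $\L_*G_i=G_{i+1}$.
\item Each $G_i$ is simple. Its only state is $\mu_i([f])=\mu(f)/\mu(X_i)$, and its order is the strict order given by $\mu_i$.
\item The state $\mu$ is the only state on $DG(\tau)$ scaled by $\L_*$, and $\mu$ is the only measure scaled by $\sigma$. The factor is $s=\exp h_\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{split}, $\L^nf$ is zero, or nonnegative, exactly when every $\L^n(f\chi_i)$ is. This gives the direct sum. On functions supported in $X_i$, the transfer map of $\sigma^N|X_i$ is $\L^N$, so restriction to $X_i$ identifies $G_i$ with $G_{\sigma^N|X_i}$.

By \eqref{split}, $\L_*G_i\subset G_{i+1}$. For the reverse inclusion, note that $\sigma$ maps the clopen set $E=\{x\mid x=\min\sigma^{-1}(\sigma x)\}$ bijectively onto $X$. If $g\in C(X,\Z)$ is supported in $X_{i+1}$, then $(g\circ\sigma)\chi_E$ is supported in $X_i$, and $\L$ sends it to $g$.

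(ii) Let $x=[f]\in G_i$. If $x>0$, then some $\L^nf$ is nonnegative and nonzero, so $\mu_i(x)>0$ because $\mu$ has full support. The converse is Proposition \ref{positive}. Thus $G_i$ has the strict order. If $x>0$ and $y\in G_i$, then $\mu_i(kx\pm y)>0$ for large $k$, so $x$ is an order unit. Hence $G_i$ is simple.

Let $\omega$ be a state on $G_i$, and let $x\in G_i$. If $a/b<\mu_i(x)$, with $a,b\in\Z$ and $b>0$, then $au_i\le bx$, so $a/b\le\omega(x)$. Therefore $\omega(x)\ge\mu_i(x)$. Replacing $x$ by $-x$ gives equality.

(iii) Let $\omega$ be a state with $\omega\circ\L_*=t\omega$. By (ii), $\omega=w_i\mu$ on $G_i$ for some $w_i\ge0$. (If $\omega(u_i)=0$, then $\omega$ vanishes on $G_i$.) Evaluating $\omega\circ\L_*$ at $u_i$ gives $sw_{i+1}=tw_i$. The $w_i$ are not all zero, so summing over $i$ gives $t=s$. Then the $w_i$ are equal, and $\omega=\mu$.

Any scaled measure gives a scaled state, and therefore agrees with $\mu$ on clopen sets. As $X$ is totally disconnected, it equals $\mu$. The value of $s$ was found in Corollary \ref{upper}.
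\end{proof}

\section{Recovering the map from its dimension triple}

For completeness we deduce the classification results \cite[Cor.~5.4, Thm.~6.2, Cor.~8.3]{S2}. These deductions largely follow Shultz's.

\begin{corollary}\label{sameentropy}
Transitive piecewise monotonic maps with isomorphic dimension triples have equal entropy.
\end{corollary}

\begin{proof}
A nonzero positive homomorphism $DG(\tau)\to\R$ is a multiple of a state. So the set of factors of scaled states is an invariant of the triple, and it is nonempty by Proposition \ref{measure}. We claim that it is $\{\exp h_\tau\}$. If $\sigma$ is not injective, this is Theorem \ref{main}(iii).

If $\sigma$ is injective, then $\L1=1$, so every factor is $1$. Also, the images under $\sigma^n$ of the $n$-laps are disjoint, so each of the $q-1$ cuts between the $J_i$ splits at most one of them. Hence $\ell_{n+1}(X)\le\ell_n(X)+q-1$, and $h_\tau=0$.
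\end{proof}

Now let $\tau$ be continuous and transitive. Then $\tau$ is onto and is not monotone, so it is not essentially injective, and its branches alternate in direction. As in Parry \cite{Pa}, put $H(x)=\mu(\pi^{-1}[0,x])$. Since $\mu$ has full support and no atoms, $H$ is an increasing homeomorphism of $I$. For $x,y\in[a_{i-1},a_i]$, scaling gives $|H(\tau x)-H(\tau y)|=s|H(x)-H(y)|$. So $T=H\tau H^{-1}$ is piecewise linear with slopes $\pm s$, and its $i$th interval of monotonicity has length $\mu(J_i)$.

\begin{theorem}
Two continuous, transitive, piecewise monotonic maps are conjugate by an increasing homeomorphism iff
\begin{enumerate}
\item their first branches have the same direction, and
\item some unital isomorphism of their dimension triples matches their sequences $([\chi_{J_1}],\dots,[\chi_{J_q}])$.
\end{enumerate}
\end{theorem}

\begin{proof}
An increasing conjugacy preserves the partitions and the directions of the branches. It lifts to an increasing conjugacy of the maps $\sigma$, which gives (ii).

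Conversely, by Theorem \ref{main}(iii), the isomorphism in (ii) matches the scaled states. So the two maps have the same $s$ and the same numbers $\mu(J_i)$. By (i), their models $T$ then differ by a constant. Both models have maximum $1$, so they coincide.
\end{proof}

\begin{corollary}
Among transitive unimodal maps, the dimension triple is a complete conjugacy invariant.
\end{corollary}

\begin{proof}
Here $T$ increases on $[0,c]$ and decreases on $[c,1]$, with $T(c)=1$. If $T(1)>0$, then $T(0)=0$ because $T$ is onto. Then $[\epsilon,1]$ is invariant for small $\epsilon>0$, contrary to transitivity. So $T(1)=0$ and $c=1-1/s$. Thus $T$ is determined by $s=\exp h_\tau$, and hence by the triple (Corollary \ref{sameentropy}). Conversely, a conjugacy lifts to $X$ and induces an isomorphism of triples.
\end{proof}

\appendix

\section{Uniform convergence of the normalized transfer map}

We return to the standing assumption of Section 3, and put $P=s^{-1}\L$. The next result completes the proof of \cite[Thm.~4.5]{S2}, where $f$ is assumed to be both continuous and of bounded variation.

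\begin{theorem}
There are continuous functions $\phi_i$ of bounded variation, positive on $X_i$ and zero elsewhere, with $P\phi_i=\phi_{i+1}$. If $f$ is supported in $X_i$ and is either continuous or of bounded variation, then $P^{Nk}f\to\mu(f)\phi_i$ uniformly as $k\to\infty$.
\end{theorem}

\begin{proof}
Let $\mathcal R$ be the vector space of Borel functions $f$ that lie between step functions $g\le f\le g'$ with $\mu(g'-g)$ arbitrarily small. It contains $C(X)$. It also contains the functions of bounded variation, since taking the infimum and supremum on each $n$-lap gives $\mu(g'-g)\le s^{-n}\var f$.

Suppose $f\in\mathcal R$ is supported in $X_i$, with $\mu(f)=0$. Given $\epsilon>0$, choose a step function $g\le f$, supported in $X_i$, with $\mu(g+\epsilon\chi_i)>0$. By Proposition \ref{positive} and Corollary \ref{upper}, $P^nf\ge-\epsilon P^n\chi_i\ge-\epsilon/\delta$ for large $n$. The same applies to $-f$, so $P^nf\to0$ uniformly.

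The function $P^n1$ is $s^{-n}$ times a sum of $\ell_n(X)$ characteristic functions of intervals. By Lemma \ref{count}(i), the supremum and the variation of $P^n1$ are therefore bounded in $n$. Helly's selection theorem says that such a sequence of functions on a subset of $\R$ has a subsequence converging at every point to a function of bounded variation. Apply it to the averages $\frac1n\sum_{k<n}P^k1$. The limit $\phi\ge0$ satisfies $P\phi=\phi$ because the fibers of $\sigma$ are finite, and $\mu(\phi)=1$ by dominated convergence.

Put $\phi_i=N\phi\chi_i$. By \eqref{split}, $P\phi_i=\phi_{i+1}$, and so $\mu(\phi_i)=1$ for every $i$. Applying the second paragraph to $f-\mu(f)\phi_i$ proves the convergence. Taking $f=\chi_i$ shows that $\phi_i$ is continuous. It is therefore positive on some nonempty open $U\subset X_i$. Then $\phi_i=P^{Nk}\phi_i$ is positive on $\sigma^{Nk}U$, which is $X_i$ for large $k$.
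\end{proof}

\end{document}
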